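\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\theoremstyle{definition}
\newtheorem*{nrem}{Remark}
\newcommand{\tpoint}[1]{\subsubsection{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hG}{\widehat G}
\newcommand{\hGam}{\widehat\Gamma}
\newcommand{\h}{\mathfrak h}
\newcommand{\bord}{\mathfrak B}
\newcommand{\e}{\mathbf e}
\newcommand{\cor}{\mathbf c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dinst}{\deg_{\mathrm{inst}}}

\begin{document}

\title[Bordifications without reduction theory]{Bordifications and canonical pairs for loop groups without reduction theory}
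\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patnaik and Satpathy attached a Borel--Serre type bordification to the symmetric space of a real loop group. They showed that its corners are open, that it is Hausdorff, that the rational loop group acts on it continuously, and that its boundary has the homotopy type of the affine rational Tits building. We give a short proof of this theorem, based on the Gram--Schmidt process and the Bruhat decomposition. It uses neither reduction theory nor the finite-dimensional theorem of Borel and Serre, and it also shows that the bordification is metrizable. We give a short proof of their theorem of affine canonical pairs as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\hG$ be the complete real loop group which Garland \cite{gar:ihes} attaches to a highest weight module $V$ of an untwisted affine Lie algebra. Let $K\subset\hG$ be its subgroup of isometries, and let $\hG^+$ be the set of products of an element of $\hG$ with a contracting loop rotation. In \cite{PS}, Patnaik and Satpathy enlarge the symmetric space $X=K\backslash\hG^+$ to a space
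\begin{equation}\label{eq:bord}
\bord=X\sqcup\bigsqcup_P\e(P),\qquad \e(P)=X_{M_P}\times U_P .
\end{equation}
Here $P$ runs over the proper rational parabolics, $X_{M_P}$ is a finite-dimensional symmetric space, and $U_P$ is the pro-unipotent radical of $P$. In this paper we reprove their main theorem on $\bord$, and then their theorem of canonical pairs. We take the definitions from \cite{PS}, but none of the results.

\subsection{The finite-dimensional case}

\tpoint{Two constructions}
For a reductive group, Borel and Serre \cite{BS} build one corner for each rational parabolic, by means of the geodesic action, and glue the corners together. Borel and Ji \cite{BJ} instead attach the boundary components and prescribe the convergent sequences, and this is the method of \cite{PS}. We return to gluing, in the form used by Oshima \cite{Osh}: there is a single chart, and its translates cover the space. The action is then continuous by construction, and the main point is to separate the translates.

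\tpoint{Example: $\SL_2$}\label{ex}
Write a point of $\SO_2\backslash\SL_2(\R)$ as
\[
x=\SO_2\begin{pmatrix}s^{1/2}&0\\0&s^{-1/2}\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}.
\]
The standard corner is obtained by allowing $s=0$. If $g\in\SL_2(\R)$ has first column $(p,q)$, then
\[
s(xg)=q^2/s+s\,(p+uq)^2 .
\]
Suppose that $q\neq0$. Then $s(x)\to0$ forces $s(xg)\to\infty$, so the boundary of the corner is separated from its translate by $g$. No arithmetic is involved here. If $q$ is also an integer, then $s(xg)\ge 1/s(x)$, and this inequality governs canonical pairs. Propositions \ref{closure} and \ref{lowest} are the loop versions of these two observations.

\subsection{The case of loop groups}

\tpoint{On the bordification}\label{thmA}
The topologies which \cite{PS} puts on $\bord$ and on the toral corners $\cor(A_P^+)$ are recalled in \S\ref{rule}. Put $\e(\hG)=X$, and call $\cor(P)=\bigsqcup_{Q\supset P}\e(Q)$ the \emph{corner} of $P$.

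\begin{nthm}
\begin{enumerate}
\item For each proper rational parabolic $P$, the horospherical coordinates on $X$ extend to an open embedding
\[
\iota_P:X_{M_P}\times\cor(A_P^+)\times U_P\longrightarrow\bord
\]
with image $\cor(P)$.
\item The space $\bord$ is Hausdorff, and even metrizable. Its boundary $\bord\setminus X$ is homotopy equivalent to the affine rational Tits building of $\hG_\Q$.
\item The group $\hG_\Q$ acts on $X$ by homeomorphisms, and this action extends to an action by homeomorphisms on $\bord$.
\end{enumerate}
\end{nthm}

\begin{nrem}
Apart from metrizability, this is the theorem of \cite[\S1.2]{PS}, and we know of no other proof for loop groups. Ours is shorter for three reasons.
\begin{enumerate}
\item In \cite{PS} the continuity of the action is checked in Iwahori--Matsumoto coordinates and then along each type of convergent sequence. We view $X$ as a space of inner products on $V$, as is classical in finite dimensions. This makes continuity on $X$ evident, and one formula extends it to the boundary.
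\item The Hausdorff property is deduced in \cite{PS} from Garland's theorem on parabolic transformations of Siegel sets and from the Borel--Serre theorem for the Levi factors. We replace both by Proposition \ref{closure}, whose proof is a few lines long. Its device, conjugating the unipotent coordinate by the toral one before passing through a Bruhat cell, is familiar from finite dimensions; compare \cite[\S12]{Bor} and the separation of Siegel sets in \cite{BJ}.
\item Following \cite[\S8]{BS}, the homotopy type is found in \cite{PS} from the closed cover by the sets $\overline{\e(Q)}$, which must first be described and shown to be absolute retracts. We also use a nerve, but that of the open cover by corners, whose members are visibly contractible.
\end{enumerate}
\end{nrem}

\tpoint{Affine canonical pairs}\label{thmB}
A \emph{pair} $(P,\gamma)$ consists of a proper standard parabolic $P$ and a class $\gamma\in\hG_\Q/P_\Q$. The class is always represented by an element of the arithmetic group $\hGam$. With $H$ the logarithm of the toral Iwasawa coordinate and $\rho_P$ as in \S\ref{degrees}, put
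\[
\dinst(x)=\inf_{(P,\gamma)}\la\rho_P,H(x\gamma)\ra\qquad(x\in X).
\]

\begin{nthm}
Let $x\in X$.
\begin{enumerate}
\item The infimum $\dinst(x)$ is attained.
\item Among the pairs which attain it, exactly one has $P$ maximal for inclusion. When $\dinst(x)<0$, it is called the canonical pair of $x$.
\item A pair $(P,\gamma)$ is the canonical pair of $x$ if and only if
\begin{enumerate}
\item the component of $x\gamma$ in $X_{M_P}$ is semi-stable, and
\item the component $a$ of $x\gamma$ in $A_P^+$ satisfies $a^\rho<1$, and $a^\alpha<1$ for each simple root $\alpha$ which is not a root of $M_P$.
\end{enumerate}
\end{enumerate}
\end{nthm}

\begin{nrem}
This is the second theorem of \cite{PS}. Its formulation follows Chaudouard \cite{Cha} and descends from Harder--Narasimhan \cite{HN} and Behrend \cite{Beh}. Like \cite{PS}, we use Garland's estimates on highest weight vectors (cf.\ \cite{gar:ms}; we include the proofs) and Schieder's idea \cite{Sch} of comparing two pairs through a minimal double coset representative. The saving comes from testing against the single weight $\rho_P$. Orthogonal families and the affine form of Raghunathan's lemma are then not needed.
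\end{nrem}

Theorem \ref{thmA} is proved in \S\ref{sec:bord} and Theorem \ref{thmB} in \S\ref{sec:cp}. These two sections are independent. We do not discuss the further results of \cite{PS} on the quotient $\bord/\hGam$.

\section{Loop groups and their symmetric spaces}

\subsection{Basic structure}
We recall the standard facts that we need, from \cite{gar:la,gar:ihes,gar:lg2,Kac}.

\tpoint{Roots and tori}
Let $I=\{1,\dots,\ell+1\}$ index the simple roots $\alpha_i$ and coroots $\check\alpha_i$. Let $\h$ be the extended Cartan subalgebra, of dimension $\ell+2$, and let $W$ be the Weyl group. The minimal positive imaginary root is $\delta=\sum d_i\alpha_i$, where $d_i>0$ and $d_{\ell+1}=1$. It vanishes on the coroots. Put
\[
A=\exp\h,\qquad A^+=\{a\in A\mid a^\delta<1\}.
\]
Thus $A$ contains the positive loop rotations, and $a^\delta$ is the rotation parameter.

For $J\subsetneq I$ let $\h(J)$ be the span of the $\check\alpha_j$ with $j\in J$, and let $\h_J$ be the common kernel of these $\alpha_j$. Since $J$ is of finite type, $\h=\h(J)\oplus\h_J$. Accordingly $A=A(J)\times A_J$, and the $a^{\alpha_j}$ with $j\in J$ are coordinates on $A(J)$. We make the convention $A(I)=A^+$, and for $J\subset L\subset I$ we put
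\[
A_J^L=A_J\cap A(L),\qquad A_J^+=A_J^I,\qquad\text{so that}\quad A(L)=A(J)\times A_J^L .
\]

\tpoint{The group $\hG$}
Let $V=\bigoplus V_\mu$ be the real irreducible module whose highest weight $\lambda$ is dominant, integral and of positive level. Its weight spaces are finite-dimensional. Its weights have the form $\mu=\lambda-\sum n_i(\mu)\alpha_i$ with $n_i(\mu)\in\Z_{\ge0}$, and they span $\h^*$, of which $\lambda$ and the $\alpha_i$ form a basis. We write $\nu\ge\mu$ if $\nu-\mu$ is a sum of simple roots.

By \cite[Theorems 11.3 and 12.1]{gar:la}, $V$ has a positive definite inner product and a lattice $V_\Z$ with the following properties. The weight spaces are orthogonal, $V_\Z$ is the sum of lattices in the weight spaces, and the inner product is integral on $V_\Z$. If $\varphi_i:\SL_2(\R)\to\GL(V)$ is the homomorphism attached to $\alpha_i$, then $\varphi_i(\SO_2)$ preserves the inner product and $\varphi_i(\SL_2(\Z))$ preserves $V_\Z$.

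Let $\hG_\Q\subset\hG\subset\GL(V)$ be the groups generated by the Chevalley root elements with parameters in $\Q((t))$ and $\R((t))$. Let $K$ be the group of isometries in $\hG$, and $\hGam$ the stabilizer of $V_\Z$ in $\hG_\Q$. Each $w\in W$ has a representative $\dot w\in K\cap\hGam$, and $\dot wV_\mu=V_{w\mu}$. The Borel subgroup is $B=TU$. Here $T$ is generated by the images under the $\varphi_i$ of the diagonal matrices, and the pro-unipotent group $U$ satisfies
\begin{equation}\label{eq:raise}
(u-1)V_\mu\subset\bigoplus_{\nu>\mu}V_\nu\qquad(u\in U).
\end{equation}
An element $a\in A$ acts on $V_\mu$ by $a^\mu$. It normalizes $\hG$ and $U$.

\tpoint{Iwasawa decomposition}
Multiplication $K\times A\times U\to\hG A$ is bijective \cite[\S16]{gar:ihes}. Put
\[
X^e=K\backslash\hG A=A\times U,\qquad X=A^+\times U,\qquad H(Kau)=\log a\in\h .
\]
The group $\hG A$ acts on $X^e$ on the right. The subgroup $\hG$ preserves $a^\delta$, and hence $X$. Since $T\subset(T\cap K)A$, we have
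\begin{equation}\label{eq:Hb}
H(xb)=H(x)+H(Kb)\qquad(x\in X^e,\ b\in AB).
\end{equation}

Fix an orthonormal basis $v_1,v_2,\dots$ of $V$ consisting of weight vectors, listed by increasing $\sum_i n_i(\mu)$. Then $A$ is diagonal and $U$ is upper unitriangular. The projective limit topology on $U$ is that of convergence of each matrix entry. As in \cite{PS}, the space $A\times U$ has the product topology.

\tpoint{Parabolic subgroups}\label{parabolics}
The groups $\hG$ and $\hG_\Q$ have Tits systems with Weyl group $W$ \cite[Theorem 14.10]{gar:ihes}. So $\hG=\bigsqcup_w B\dot wB$, and the subgroups containing $B$ are the \emph{standard parabolics} $P_J=BW_JB$ with $J\subset I$. They are self-normalizing and pairwise non-conjugate, and $P_J\cap P_L=P_{J\cap L}$. The \emph{rational parabolics} are the groups $P_J^g=g^{-1}P_Jg$ with $g\in\hG_\Q$. The proper ones, ordered by reverse inclusion, are the simplices of the \emph{affine rational Tits building} $\mathcal T$.

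Let $\Gamma(J)\subset\hGam$ be the countable group generated by the $\varphi_j(\SL_2(\Z))$ with $j\in J$. Since $\SL_2(\Z)$ is transitive on $\mathbb P^1(\Q)$, we have $P_{\{j\},\Q}=\varphi_j(\SL_2(\Z))B_\Q$. Moving the factors from $B_\Q$ to one side in a product of such groups gives
\begin{equation}\label{eq:class}
P_{J,\Q}=\Gamma(J)B_\Q=B_\Q\Gamma(J).
\end{equation}
The same argument over $\R$, with uniqueness in the Iwasawa decomposition, shows that the groups $\varphi_i(\SO_2)$ generate $K$.

\tpoint{Horospherical coordinates}\label{horo}
Let $J\subsetneq I$. A \emph{$J$-block} of $V$ is the sum of the $V_\mu$ with given values of $n_i(\mu)$ for all $i\notin J$. The group $A_J$ acts by a scalar on each block.

Let $M_J$ be the finite-dimensional group generated by $T\cap K$ and the $\varphi_j(\SL_2(\R))$ with $j\in J$. It preserves the blocks, and its symmetric space is $X_{M_J}=A(J)\times U(J)$, where $U(J)=U\cap M_J$. The pro-unipotent radical of $P_J$ is $U_J=U\cap\dot w_JU\dot w_J^{-1}$, where $w_J$ is the longest element of $W_J$. The Levi decomposition \cite[Theorem 6.1]{gar:lg2} gives $AP_J=M_JA_J\ltimes U_J$ and $U=U(J)\ltimes U_J$.

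Since $w_J$ makes every $\alpha_j$ with $j\in J$ negative, \eqref{eq:raise} shows that the diagonal blocks of an element of $U_J$ are identity matrices. So the $U(J)$-component of $u\in U$ is its block diagonal part, and $U=U(J)\times U_J$ as a topological space. Thus $\e(P_J)=X_{M_J}\times U_J=A(J)\times U$, and for $J\subset L\subset I$ we obtain homeomorphisms
\begin{equation}\label{eq:horo}
\e(P_L)=A(L)\times U=X_{M_J}\times A_J^L\times U_J .
\end{equation}
For $L=I$ these are the \emph{$P_J$-horospherical coordinates} on $X$.

As $\hG=BK$, any two parabolics $P\subset Q$ have the form $P_J^k\subset P_L^k$ with $k\in K$. The objects $M_P$, $A_P^+$, $U_P$ and the decomposition \eqref{eq:horo} of $\e(Q)$ are defined by conjugating with $k$.

\subsection{The symmetric space as a space of inner products}

\tpoint{Continuity of the action}\label{gram}
Let $\mathcal Q$ be the space of all positive definite inner products on $V$, with the topology of pointwise convergence. For $g\in\GL(V)$ let $q_g\in\mathcal Q$ be the inner product with norm $v\mapsto\|gv\|$. The group $\GL(V)$ acts on $\mathcal Q$ on the right by $(q\cdot g)(v,v')=q(gv,gv')$. Each $g$ clearly acts by a homeomorphism.

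\begin{nlem}
The map $Kg\mapsto q_g$ is a $\hG A$-equivariant topological embedding of $X^e$ in $\mathcal Q$, and $H$ extends to a continuous map $\mathcal Q\to\h$. In particular $\hG$ acts on $X^e$ and on $X$ by homeomorphisms.
\end{nlem}

\begin{proof}
By the Gram--Schmidt process, each $q\in\mathcal Q$ equals $q_b$ for a unique upper triangular matrix $b$ with positive diagonal. For each $n$, the Gram matrix of $q$ on $v_1,\dots,v_n$ and the upper left $n\times n$ part of $b$ are continuous functions of one another. So $b\mapsto q_b$ is a homeomorphism for entrywise convergence. The point $Kau$ corresponds to $b=au$. Since the weights span $\h^*$, the vector $\log a$ is given by a fixed linear expression in the logarithms of finitely many diagonal entries of $b$. This expression extends $H$ to $\mathcal Q$. It also shows that $a$, and hence $u=a^{-1}b$, depend continuously on $b\in AU$.
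\end{proof}

\section{The bordification}\label{sec:bord}

\subsection{The standard corner}

\tpoint{The topologies to be studied}\label{rule}
In \cite{PS}, a subset of $\bord$ is closed when it is stable under the following limits.
\begin{enumerate}
\item[(i)] The usual limits of sequences inside one piece $\e(Q)$, where $Q=\hG$ is allowed.
\item[(ii)] For $J\subsetneq L\subset I$, a sequence $(m_n,a_n,u_n)\in\e(P_L)$, written as in \eqref{eq:horo}, tends to $(m,u)\in\e(P_J)$ if $(m_n,u_n)\to(m,u)$ and $a_n^{\alpha_i}\to0$ for all $i\in L\setminus J$. The same holds, by conjugation, for all rational parabolics $P\subsetneq Q$.
\end{enumerate}
For $J\subsetneq I$ the toral corner $\cor(A_J^+)=\bigsqcup_{L\supset J}A_J^L$ is topologized in the same way. Besides the usual limits in each piece, one requires for $J\subset L\subsetneq L'$ that $(a_n',a_n'')\in A_J^L\times A_L^{L'}=A_J^{L'}$ tend to $a'\in A_J^L$ if $a_n'\to a'$ and $(a_n'')^{\alpha_i}\to0$ for all $i\in L'\setminus L$.

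We shall construct a space with the properties in Theorem \ref{thmA}, and check in \S\ref{identify} that it is $\bord$.

\tpoint{Coordinates on $\cor(A_J^+)$}\label{toral}
Define $t:\cor(A_J^+)\to[0,\infty)^{I\setminus J}$ on the piece $A_J^L$ by $t_i(a)=a^{\alpha_i}$ for $i\in L\setminus J$, and $t_i(a)=0$ for $i\notin L$. It identifies the boundary $\cor(A_J^+)\setminus A_J^+$ with the set of $t$ having at least one zero coordinate. On $A_J^+$ it forgets the central direction, which is measured by $a^\lambda$.

\begin{nlem}
The space $\cor(A_J^+)$ is metrizable and second countable, and $A_J^+$ is an open dense subspace. The map $t$ is continuous. A boundary point $a$ has a neighbourhood basis consisting of the preimages of the neighbourhoods of $t(a)$.
\end{nlem}

\begin{proof}
Consider the injection
\[
a\longmapsto\Bigl(t(a),\ \arctan(a^\lambda)\prod_{i\notin J}t_i(a)\Bigr)\in\R^{I\setminus J}\times\R .
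\]
The topology that it induces has all the stated properties, because the last coordinate tends to $0$ whenever $t$ tends to a boundary value. The last rule of \S\ref{rule} says exactly that $t(a_n'a_n'')\to t(a')$. Indeed, the $t_i$ with $i\in L\setminus J$ are the coordinates of $a_n'$, and a convergent sequence $a_n'$ changes the remaining $t_i$ only by factors with positive limits. There are finitely many pieces, so the two topologies agree by \S\ref{top}(1).
\end{proof}

\tpoint{The chart $C$}
Put
\[
C=\cor(A^+_\varnothing)\times U=\bigsqcup_{L\subset I}\e_L,\qquad \e_L=A(L)\times U=\e(P_L),
\]
and write $s=(s_i)_{i\in I}$ for the map $t$ in the case $J=\varnothing$. The stratum $\e_L$ is the locus where $s$ has support $L$, and $\e_I=X$ is open and dense. A point of $C\setminus X$ is determined by its coordinates $(s,u)$. By Lemma \ref{toral}, \emph{convergence to such a point means convergence of $(s,u)$}. For $J\subset I$ we have the open subset
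\[
C_J=\bigsqcup_{L\supset J}\e_L=\{s_j>0\text{ for all }j\in J\}.
\]

\subsection{The right action and the gluing}

\tpoint{The action of $P_J$ on $C_J$}\label{extend}
The next lemma comes from the fact that the geodesic action of $A_J$ commutes with $P_J$; compare \cite[\S3]{BS}.

\begin{nlem}
The action of $P_J$ on $X$ extends uniquely to an action on $C_J$ by homeomorphisms. This action preserves each stratum.
\end{nlem}

\begin{proof}
For $J=I$ this is Lemma \ref{gram}, so let $J\ne I$. Fix $p\in P_J$. For $a\in A(J)$ and $u\in U$ write $aup=ka'u'$ in the Iwasawa decomposition. By Lemma \ref{gram}, $(a',u')$ is a continuous function of $(a,u)$.

For $i\notin J$, the groups $A$ and $B$ and the $\dot w$ with $w\in W_J$ preserve the filtration of $V$ by the subspaces $\bigoplus_{n_i(\mu)\le n}V_\mu$. So $k$ maps each of these subspaces onto itself. Being an isometry, $k$ then preserves the orthogonal grading by $n_i$. Hence $k$ preserves the $J$-blocks and commutes with $A_J$. Therefore
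\[
Khau\cdot p=Kha'u'\qquad(h\in A_J).
\]
In the coordinates $(s,u)$, the action of $p$ on $X$ is thus
\begin{equation}\label{eq:act}
(s,u)\longmapsto\bigl((c_is_i)_{i\in I},\,u'\bigr),\qquad c_i=(a'a^{-1})^{\alpha_i}>0,
\end{equation}
where $c_i$ and $u'$ are continuous functions of $(s_j)_{j\in J}$ and $u$ alone.

Formula \eqref{eq:act} remains defined and continuous when some $s_i$ with $i\notin J$ vanish, and it preserves the support of $s$. So it extends the action of $p$ continuously to $C_J$, preserving the strata. Uniqueness and the group law follow because $X$ is dense in the Hausdorff space $C_J$.
\end{proof}

By uniqueness, the actions of $P_J$ and $P_L$ are compatible on $C_L$ when $J\subset L$.

\tpoint{Gluing}\label{glue}
Give $\hG$ the discrete topology. Let $Y_\R$ be the quotient of $C\times\hG$ by the equivalence relation
\[
(\xi,pg)\sim(\xi p,g)\qquad(J\subset I,\ \xi\in\e_J,\ p\in P_J,\ g\in\hG),
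\]
and write $\xi g$ for the class of $(\xi,g)$. Right multiplication on the second factor makes $\hG$ act on $Y_\R$ by homeomorphisms. This extends its action on $X$.

Each map $C\to Y_\R$, $\xi\mapsto\xi g$, is an open embedding. It is clearly continuous and injective. If $O\subset C$ is open, then the preimage of $Og$ in $C\times\{g'\}$ is $(O\cap C_J)\,gg'^{-1}$, where $P_J$ is the smallest standard parabolic containing $gg'^{-1}$. This set is open by Lemma \ref{extend}.

The strata $\e_Jg$ of $Y_\R$ are indexed by the cosets $P_Jg$, or equivalently by the parabolics $P_J^g$. The open set $C_Jg$ is the union of the strata indexed by the parabolics containing $P_J^g$. The union of the strata indexed by rational parabolics is
\[
Y=C\,\hG_\Q .
\]
It is an open, $\hG_\Q$-stable subset of $Y_\R$.

\subsection{The Hausdorff property}

\tpoint{Bounded parts of the chart}\label{closure}
For $r>0$ consider the open set $O_r=\{\xi\in C\mid s_i(\xi)<r\text{ for all }i\in I\}$.

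\begin{nprop}
The closure of $O_r$ in $Y_\R$ is contained in $C$.
\end{nprop}

\begin{proof}
Let $\xi g$ lie in the closure, with $\xi\in\e_J$. By the Bruhat decomposition, $g=p\dot wb$ with $p\in P_J$, $b\in B$ and $w$ of minimal length in $W_Jw$. Replacing $\xi$ by $\xi p$, we may assume that $g=\dot wb$. Since $CB=C$, it suffices to prove that $w=1$.

The set $X\cap O_r$ is dense in $O_r$, and $Cg$ is a metrizable neighbourhood of $\xi g$. So there are points $x_n=Ka_nu_n\in X$ such that $x_n\to\xi$ in $C$ and $x_ng\in O_r$. Put $z_n=a_nu_na_n^{-1}\in U$. By \eqref{eq:raise}, each entry of $z_n$ is the corresponding entry of $u_n$ multiplied by a monomial in the $s_i(x_n)$ with non-negative exponents. So $z_n$ converges entrywise to a unitriangular matrix $z$. Then $q_{z_n}\cdot\dot w\to q_z\cdot\dot w$ in $\mathcal Q$, and $H(Kz_n\dot w)$ converges by Lemma \ref{gram}. As $x_ng=Kz_n\dot w\,(\dot w^{-1}a_n\dot w)\,b$, formula \eqref{eq:Hb} gives
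\[
H(x_ng)=w^{-1}H(x_n)+O(1).
\]
Since $x_ng\in O_r$, the sequence $\la w\alpha_i,H(x_n)\ra$ is bounded above for every $i\in I$.

Suppose that $w\ne1$. Then $w\alpha_i=-\sum_k m_k\alpha_k$ is a negative root for some $i$. By minimality, $w^{-1}$ preserves the sign of each root supported on $J$, so $m_k>0$ for some $k\notin J$. Now $\la\alpha_k,H(x_n)\ra=\log s_k(x_n)$ converges for $k\in J$ and tends to $-\infty$ for $k\notin J$. Hence $\la w\alpha_i,H(x_n)\ra\to+\infty$, a contradiction.
\end{proof}

\tpoint{Metrizability}\label{metrizable}
Proposition \ref{closure} lets us pass from the chart to the whole space.

\begin{ncor}
The space $Y_\R$ is Hausdorff and regular, and $Y$ is metrizable.
\end{ncor}

\begin{proof}
Every point of $Y_\R$ is a translate of a point $\xi$ of some $O_r$. Consider the neighbourhoods of $\xi$ which are contained in $O_r$ and closed in $C$. Since $C$ is open and metrizable, they form a neighbourhood basis with intersection $\{\xi\}$. By Proposition \ref{closure} they are closed in $Y_\R$. This proves the first assertion. By \eqref{eq:class}, $Y=C\,\Gamma(I)$ is a countable union of second countable open sets. Now apply \S\ref{top}(2).
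\end{proof}

\tpoint{Identification of $Y$ with $\bord$}\label{identify}
For $J\subsetneq I$, the decompositions \eqref{eq:horo} for all $L\supset J$ together form a bijection
\[
\iota_J:X_{M_J}\times\cor(A_J^+)\times U_J\longrightarrow C_J .
\]

\begin{nprop}
The map $\iota_J$ is a homeomorphism, and $Y=\bord$ as topological spaces.
\end{nprop}

\begin{proof}
Over $X$ the map $\iota_J$ is a homeomorphism by \S\ref{horo}. On every stratum, the point with coordinates $m=(a,v)\in A(J)\times U(J)$, $t$ and $u_J$ is sent to the point with
\[
s_j=a^{\alpha_j}\quad(j\in J),\qquad s_i=a^{\alpha_i}t_i\quad(i\notin J),\qquad u=vu_J .
\]
So $(m,t,u_J)$ and $(s,u)$ are continuous functions of one another. These coordinates test convergence to boundary points on the two sides, which proves the first assertion.

Let $P=P_J^k$ be rational, with $k\in K$. Identify $\e(P)$ with the stratum $\e_Jk$ of $Y$ by $(m^k,u^k)\mapsto(m,u)k$. This does not depend on $k$. Indeed, an element of $K\cap P_J=K\cap M_J$ acts on $X=X_{M_J}\times A_J^+\times U_J$ by conjugating the two outer coordinates, and by continuity it acts on $\e_J$ in the same way. Thus $Y=\bord$ as sets, and $\cor(P)=C_Jk$ is open in $Y$. The map $\iota_P$ is the translate of $\iota_J$ by $k$, so it is a homeomorphism onto $\cor(P)\subset Y$.

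Under $\iota_P$, the stratum $\e(P)$ is the locus $t=0$. Hence, for $Q\supset P$, a sequence in $\e(Q)$ converges in $Y$ to a point of $\e(P)$ exactly when it does so by rule (i) or (ii) of \S\ref{rule}. Any sequence which converges in $Y$ to a point of $\e(P)$ eventually lies in $\cor(P)$, and so has a subsequence in a single $\e(Q)$ with $Q\supset P$. This also holds for $P=\hG$. As $Y$ is metrizable, the two topologies agree by \S\ref{top}(1).
\end{proof}

Parts (1) and (3) of Theorem \ref{thmA}, and the first sentence of part (2), are now proved.

\begin{nrem}
One may also define the coordinates for $P=P_J^g$ by translating with a rational $g$ in place of $k$. Then $gk^{-1}\in P_J$, so the two charts differ by a homeomorphism from Lemma \ref{extend}, and one obtains the same space.
\end{nrem}

\subsection{The boundary and the affine rational Tits building}

\tpoint{Two covers with the same nerve}
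We finish the proof of Theorem \ref{thmA}.

\begin{nprop}
The spaces $\bord\setminus X$ and $\mathcal T$ are homotopy equivalent.
\end{nprop}

\begin{proof}
The subgroup $P\vee P'$ generated by two rational parabolics is again a rational parabolic, by \S\ref{parabolics}. We shall cover each of the two spaces by open sets $N(P)$, indexed by the rational parabolics, such that
\begin{equation}\label{eq:cover}
N(P)\cap N(P')=N(P\vee P'),\qquad N(\hG)=\varnothing,
\end{equation}
and $N(P)$ is contractible for $P\neq\hG$. The two covers then have the same nerve. Both spaces are paracompact, so the proposition follows from the nerve theorem, \S\ref{top}(3).

For the boundary take $N(P)=\cor(P)\setminus X$. It is open, and \eqref{eq:cover} is clear. If $P$ is conjugate to $P_J$ with $J\neq I$, then
\[
N(P)\cong C_J\setminus X=(0,\infty)^J\times\bigl\{s\in[0,\infty)^{I\setminus J}\bigm|\min_i s_i=0\bigr\}\times U .
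\]
The middle factor is a cone. To contract $U$, conjugate by an element $a_\tau\in A$ with $a_\tau^{\alpha_i}=\tau$ for all $i$, where $0<\tau\le1$. By \eqref{eq:raise} this multiplies each off-diagonal entry by a positive power of $\tau$, so it extends continuously to the constant map at $\tau=0$. Thus $N(P)$ is contractible.

For $\mathcal T$, pass to the barycentric subdivision, whose simplices are the chains of proper rational parabolics. Let $N(P)$ be the union of the open stars of the vertices $Q\supset P$. A point lies in $N(P)$ exactly when the largest member of the chain supporting it contains $P$. This gives \eqref{eq:cover}. For $P\neq\hG$, shrinking the other barycentric coordinates to zero deforms $N(P)$ onto the full subcomplex on the vertices $Q\supset P$. This subcomplex is a cone with apex $P$.
\end{proof}

\section{Canonical pairs}\label{sec:cp}

\subsection{Preliminaries}

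\tpoint{Lowest weights}\label{lowest}
Let $\mu$ be a dominant rational weight of positive level. By \cite[Lemma 15.7 and Theorem 15.9]{gar:ihes}, some positive multiple of $\mu$ is the highest weight of a module on which $\hG$ acts, each root element acting by the corresponding root element. The action extends to $\hG A$. By \S\ref{parabolics}, $K$ preserves the inner product of this module and $\Gamma(I)$ preserves its lattice.

\begin{nprop}
Let $x\in X$.
\begin{enumerate}
\item If $\gamma\in\hGam\cap B\dot wB$, then $\la\mu,H(x\gamma)\ra\ge\la w\mu,H(x)\ra$.
\item The function $\gamma\mapsto\la\mu,H(x\gamma)\ra$ attains a minimum on $\hGam$.
\end{enumerate}
\end{nprop}

\begin{proof}
By \eqref{eq:class}, $\hGam=\Gamma(I)(\hGam\cap B)$. An element of $\hGam\cap B$ has diagonal entries $\pm1$, so by \eqref{eq:Hb} it does not change $H$. We may therefore take $\gamma\in\Gamma(I)$. After scaling $\mu$, we may also assume that $\hG$ acts on the module $V^\mu$ of highest weight $\mu$. Let $v_\mu$ be a primitive highest weight vector in its lattice; it has norm $1$. For $x=Kau$ we have
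\[
e^{\la\mu,H(x\gamma)\ra}=\|au\gamma v_\mu\| .
\]
Let $v\ne0$ be a lattice vector, and let $\nu$ be minimal among the weights occurring in $v$. By \eqref{eq:raise}, $uv$ and $v$ have the same component of weight $\nu$. That component is a non-zero lattice vector, so its norm is at least $1$. Hence
\begin{equation}\label{eq:low}
\|auv\|\ge a^\nu .
\end{equation}
For $v=\gamma v_\mu$ with $\gamma\in B\dot wB$, the lowest weight is $w\mu$. This proves (1).

For (2), write a weight of $V^\mu$ as $\nu=\mu-n\delta-\beta$, with $n\ge0$ and $\beta$ in the lattice spanned by $\alpha_1,\dots,\alpha_\ell$. The invariant form is positive definite on this lattice. The inequality $(\nu,\nu)\le(\mu,\mu)$ of \cite[Proposition 11.4]{Kac} reads
\[
(\beta,\beta)\le2(\mu,\beta)+2n(\mu,\delta).
\]
So $\beta=O(\sqrt{n+1})$, and $\log a^\nu=-n\log a^\delta+O(\sqrt{n+1})$. As $a^\delta<1$, only finitely many weights satisfy $a^\nu\le R$, for any given $R$. Only finitely many weights lie above each of these. By \eqref{eq:low}, the lattice vectors with $\|auv\|\le R$ thus lie in a fixed finite sum of weight spaces. On that sum $v\mapsto\|auv\|$ is a norm, so they are finite in number. This proves (2).
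\end{proof}

\tpoint{Degrees and semi-stability}\label{degrees}
Let $\lambda_i$ be the fundamental weights, taken to vanish on the degree derivation, and let $\rho=\sum_i\lambda_i$. For $J\subsetneq I$ let $\rho(J)$ be half the sum of the positive roots supported on $J$, and put $\rho_{P_J}=\rho_J=\rho-\rho(J)$. Then $\la\rho_J,\check\alpha_i\ra$ is zero for $i\in J$ and at least $1$ for $i\notin J$. So Proposition \ref{lowest} applies to $\rho_J$.

Let $H_J(x)$ be the component of $H(x)$ in $\h_J$. It is the logarithm of the component of $x$ in $A_J^+$. We have
\begin{equation}\label{eq:inv}
H_J(xp)=H_J(x)\qquad(p\in\hGam\cap P_J).
\end{equation}
Indeed, $\h(J)$ is the common kernel of $\delta$ and the $\lambda_i$ with $i\notin J$. These $\lambda_i$ are fixed by $W_J$, so Proposition \ref{lowest}(1), applied to $p$ and to $p^{-1}$, shows that they vanish on $H(xp)-H(x)$. So does $\delta$.

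Now fix $x\in X$, and write $(J,\gamma)$ for the pair $(P_J,\gamma)$. By \eqref{eq:class} each pair has a representative $\gamma\in\hGam$. By \eqref{eq:inv}, its \emph{degree}
\[
d(J,\gamma)=\la\rho_J,H(x\gamma)\ra=\la\rho,H_J(x\gamma)\ra
\]
does not depend on that representative.

The projection $X\to X_{M_J}$ is $M_J$-equivariant, and its toral coordinate is given by the $\h(J)$-component of $H$. So semi-stability of the component of $x\gamma$ in $X_{M_J}$ means, by definition, that $\la\rho(J)-\rho(L),H(x\gamma p)\ra\ge0$ for all $L\subset J$ and $p\in\Gamma(J)$. Since $\rho(J)-\rho(L)=\rho_L-\rho_J$, this is the condition
\begin{equation}\label{eq:S}
d(L,\gamma p)\ge d(J,\gamma)\qquad(L\subset J,\ p\in\Gamma(J)).
\end{equation}
Condition (b) of Theorem \ref{thmB}(3) says that $d(J,\gamma)<0$ and
\begin{equation}\label{eq:R}
\la\alpha_i,H_J(x\gamma)\ra<0\qquad(i\notin J).
\end{equation}

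\subsection{Existence and uniqueness}

\tpoint{Comparing two pairs}\label{compare}
The conditions \eqref{eq:S} and \eqref{eq:R} force a pair to have minimal degree.

\begin{nprop}
Let $(J,\gamma)$ satisfy \eqref{eq:S} and \eqref{eq:R}. Then $d(L,\gamma')\ge d(J,\gamma)$ for every pair $(L,\gamma')$. Equality implies that $L\subset J$ and $\gamma'\in\gamma P_{J,\Q}$.
\end{nprop}

\begin{proof}
Replacing $x$ by $x\gamma$, we may assume that $\gamma=1$. Put $Z=H_J(x)$. Choose $w$ of minimal length with $\gamma'\in P_{J,\Q}\,\dot w\,P_{L,\Q}$. Then $w^{-1}\alpha_j>0$ for $j\in J$, and $w\alpha_l>0$ for $l\in L$. By \eqref{eq:class} we can write $\gamma'=p\eta q$ with $p\in\Gamma(J)$, $q\in\Gamma(L)$ and $\eta\in\hGam\cap B\dot wB$.

By \eqref{eq:inv}, $H(xp)=Z+\sum_{j\in J}c_j\check\alpha_j$ for some real numbers $c_j$. Condition \eqref{eq:S} for the subset $J\setminus\{j\}$ reads $c_j\la\rho_{J\setminus\{j\}},\check\alpha_j\ra\ge0$, so $c_j\ge0$. Also $\la w\rho_L,\check\alpha_j\ra=\la\rho_L,w^{-1}\check\alpha_j\ra\ge0$. Proposition \ref{lowest}(1) therefore gives
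\[
d(L,\gamma')=\la\rho_L,H(xp\eta)\ra\ge\la w\rho_L,H(xp)\ra\ge\la w\rho_L,Z\ra=d(J,1)-\la\rho-w\rho_L,Z\ra .
\]
Now
\[
\rho-w\rho_L=\sum_{\beta>0,\ w^{-1}\beta<0}\beta\;+\;w\rho(L)
\]
is a combination of positive roots with positive coefficients. By \eqref{eq:R}, each positive root is $\le0$ on $Z$, and vanishes there only if it is supported on $J$. The inequality follows.

If equality holds, all the roots in this combination are supported on $J$. No root in the first sum is, by the choice of $w$. So that sum is empty and $w=1$. The second term then gives $L\subset J$, and hence $\gamma'\in P_{J,\Q}$.
\end{proof}

\tpoint{Proof of Theorem \ref{thmB}}
Part (1) is Proposition \ref{lowest}(2), applied to the finitely many weights $\rho_J$.

Let $(J,\gamma)$ be a pair of minimal degree, with $J$ maximal among such pairs. It clearly satisfies \eqref{eq:S}. To check \eqref{eq:R}, let $i\notin J$, and put $J'=J\cup\{i\}$ and $Z=H_J(x\gamma)$. If $J'=I$, then
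\[
d_i\la\alpha_i,Z\ra=\la\delta,Z\ra=\la\delta,H(x)\ra<0 .
\]
If $J'\ne I$, then the maximality of $J$ gives
\[
0>d(J,\gamma)-d(J',\gamma)=\la\rho_J-\rho_{J'},Z\ra=\la\rho(J'),Z\ra=c\,\la\alpha_i,Z\ra,
\]
where $c>0$ is the coefficient of $\alpha_i$ in $\rho(J')$. So \eqref{eq:R} holds. By Proposition \ref{compare}, every pair $(L,\gamma')$ of minimal degree has $L\subset J$ and $\gamma'\in\gamma P_{J,\Q}$. This proves (2). It also shows that a canonical pair satisfies (a) and (b).

Conversely, suppose that $(J,\gamma)$ satisfies (a) and (b). By Proposition \ref{compare} it has minimal degree, and $J$ is the largest subset occurring in a pair of that degree. Moreover $\dinst(x)=d(J,\gamma)<0$. So it is the canonical pair of $x$, which proves (3). \qed

\appendix
\section{Topological notions}

\subsection{Sequences, metrics and nerves}\label{top}
We have used the following standard facts.
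\begin{enumerate}
\item In a metrizable space, let $\mathcal C$ be a family of convergent sequences such that every convergent sequence has a subsequence in $\mathcal C$. Then a subset is closed if and only if it contains the limit of each of its sequences that belongs to $\mathcal C$. This is immediate from the sequential criterion for closedness.
\item (Urysohn \cite[Theorem 34.1]{Mun}) A second countable, regular Hausdorff space is metrizable.
\item (Nerve theorem \cite[Corollary 4G.3]{Hat}) If a paracompact space has an open cover all of whose non-empty finite intersections are contractible, then it is homotopy equivalent to the nerve of the cover. This applies to metrizable spaces and to CW complexes, since both are paracompact.
\end{enumerate}

\end{document}
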